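\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Rf}{Ref}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\VN}{VN}

\newcommand{\ot}{\otimes}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\nor}[1]{\left\Vert #1\right\Vert}

\title{Non-reflexive tensor products of reflexive operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the tensor product of two reflexive operator algebras
need not be reflexive, whether it is closed in the weak or in the
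weak-* topology. The factors can be chosen hyperreflexive, or else
singly generated. We also determine the von Neumann algebras whose
weak-* closed tensor product with every reflexive algebra is
reflexive. The von Neumann algebra of a countable discrete group is
among them precisely when the group has the approximation property.
\end{abstract}

\maketitle

\section{Introduction}

Tomita's commutation theorem can be read as a statement about
invariant subspaces: the tensor product of two von Neumann algebras is
determined by the invariant subspaces of its factors. For
non-selfadjoint algebras this suggests two questions. The first, which
goes back to the book of Radjavi--Rosenthal \cite{rr}, is the following.
\begin{center}
\emph{Is the tensor product of two reflexive algebras reflexive?}
\end{center}
The second, raised by Gilfeather--Hopenwasser--Larson \cite{ghl}, asks
for the stronger conclusion
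\begin{equation}\label{atpf}
\Alg\cl L_1\ot\Alg\cl L_2=\Alg(\cl L_1\ot\cl L_2).
\end{equation}
Each question has two versions, since the algebraic tensor product may
be closed in the weak operator topology or in the weak-* topology. We
reserve the symbol $\ot$ for the weak-* closure.

Many positive results are known. Formula (\ref{atpf}) was proved for
nest algebras in \cite{ghl}. Kraus \cite{kraus} showed that it holds
whenever one factor has a slice map property, which he called
$S_\sigma$. This property was established for CSL algebras of finite
width by Hopenwasser--Kraus \cite{hok}, for closed sums of finitely
many masa-bimodules of finite width by Eleftherakis--Todorov
\cite{et}, and for $H^\infty$ of a bounded convex or strictly
pseudoconvex domain by Didas \cite{didas}. The case where one factor
is the analytic Toeplitz algebra is due to Kraus \cite{kraus} and Ptak
\cite{ptak}. In the negative direction, Kraus \cite{kraus2} identified
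$S_\sigma$ with an approximation property and deduced that
(\ref{atpf}) can fail. To our knowledge, the first question has
remained unanswered in the literature.

The difference between the two questions is best seen through the hull
$\Rf_e$ of Anoussis--Katavolos--Todorov \cite{akt}. It is defined like
the reflexive hull, except that only elementary tensors are admitted
as test vectors. They showed that, for reflexive spaces $\cl U$ and
$\cl V$, the hull of $\cl U\ot\cl V$ is the Fubini product
$F(\cl U,\cl V)$. Thus
\begin{equation}\label{chain}
\cl U\ot\cl V\ \subseteq\ \overline{\cl U\ot\cl V}^{\,\rm WOT}
\ \subseteq\ \Rf(\cl U\ot\cl V)\ \subseteq\ \Rf_e(\cl U\ot\cl V)=F(\cl U,\cl V).
\end{equation}
The failure of (\ref{atpf}) means that the two ends of (\ref{chain})
differ. By itself this says nothing about reflexivity: after an
infinite ampliation of $\cl U$ the ends still differ, but the first
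three terms coincide.

In this paper we show that each of the first two inclusions in
(\ref{chain}) can be strict, so that both versions of the first
question have a negative answer. In Section 4 we construct a
hyperreflexive algebra $\cl A$ for which $\cl A\ot\cl A$ is weakly
closed but not reflexive. We also obtain a reflexive operator $X$ such
that the pair $(X\ot I,I\ot X)$ is not reflexive. In both examples
even $k$-reflexivity can be made to fail, for any prescribed $k$
(Theorem \ref{main}).

In Section 5 one factor is a von Neumann algebra $\cl M$. We prove
that $\cl M\ot\cl A$ is reflexive for every reflexive algebra $\cl A$
if and only if the summand of $\cl M$ with finite commutant has
property $S_\sigma$ (Theorem \ref{vn}). For example, there is a
reflexive algebra whose tensor product with $\VN(SL_3(\bb Z))$ is not
even weakly closed.

Our method comes from Sections 2 and 3 of \cite{akt}. There the
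reflexive hull is first bounded by $\Rf_e$, and an operator in $\Rf_e$
is then examined one coefficient at a time by means of slice maps. We
apply this to spaces in which all coefficients but the diagonal one
are harmless. The off-diagonal coefficients serve to restrict the
vector functionals that can test the diagonal one. Section 2 collects
the general tools. Section 3 provides the space of diagonal
coefficients, through an explicit variant of Davie's construction
\cite{davie} of a Banach space without the approximation property.

\bigskip

\noindent\textbf{Preliminaries and Notation }
All Hilbert spaces are complex and separable. We write
$\omega_{\xi,\eta}(T)=\sca{T\xi,\eta}$, and denote by $\cl S_\perp$
the preannihilator of a subspace $\cl S\subseteq\cl B(\cl H)$. The
matrix units on $\ell^2(\Lambda)$ are denoted by $e_{ij}$, and
$\ell^\infty(\Lambda)$ is identified with the diagonal operators.

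For $k\ge1$, let $\Rf_k\cl S$ be the set of operators annihilated by
every sum of $k$ vector functionals that annihilates $\cl S$, and put
$\Rf\cl S=\Rf_1\cl S$. The space $\cl S$ is \emph{$k$-reflexive} if
$\cl S=\Rf_k\cl S$, and \emph{reflexive} if this holds for $k=1$. A
$k$-reflexive space is weakly closed. An operator $X$ is reflexive if
the weakly closed unital algebra $\cl W(X)$ it generates is reflexive.
Set
\[
\alpha(T,\cl S)=\sup\{|\sca{T\xi,\eta}| :
\omega_{\xi,\eta}\in\cl S_\perp,\ \nor{\xi}\le1,\ \nor{\eta}\le1\}.
\]
A norm closed space $\cl S$ is \emph{hyperreflexive} if
$\dist(\cdot,\cl S)\le C\alpha(\cdot,\cl S)$ for some constant $C$; it
is then reflexive. Every weak-* continuous functional on
$\cl B(\cl H)\ot I_{\ell^2}$ is a vector functional. Consequently, an
infinite ampliation of a weak-* closed space is reflexive
\cite[59.7]{con}.

The slice maps on $\cl B(\cl H_1\ot\cl H_2)$ are the weak-* continuous
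maps with $R_\omega(A\ot B)=\omega(A)B$ and $L_\tau(A\ot B)=\tau(B)A$,
where $\omega$ and $\tau$ are weak-* continuous functionals. For weak-*
closed spaces $\cl U$ and $\cl V$, the \emph{Fubini product} is
\[
F(\cl U,\cl V)=\{T : L_\tau(T)\in\cl U \text{ and } R_\omega(T)\in\cl V
\text{ for all } \tau,\omega\}.
\]
By \cite{kraus}, it equals
$(\cl U\ot\cl B(\cl H_2))\cap(\cl B(\cl H_1)\ot\cl V)$. The space
$\cl U$ has \emph{property $S_\sigma$} if
$F(\cl U,\cl V)=\cl U\ot\cl V$ for every $\cl V$. Allowing
non-separable $\cl H_2$ here gives the same notion, because a weak-*
continuous functional is supported on a separable subspace.

\section{Reflexive hulls and corners}

In this section we recall the hull $\Rf_e$ and reduce our problem from
algebras to subspaces. For $\cl S\subseteq\cl B(\cl H_1\ot\cl H_2)$,
the space $\Rf_e\cl S$ consists of the operators annihilated by every
functional $\omega_{\xi\ot x,\eta\ot y}$ that annihilates $\cl S$. The
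next statement is \cite[Lemma 2.3]{akt} for reflexive spaces.

\begin{lemma}[Anoussis--Katavolos--Todorov]\label{akt}
If $\cl U$ and $\cl V$ are reflexive, then
$\Rf_e(\cl U\ot\cl V)=F(\cl U,\cl V)$. Hence
$\Rf_k(\cl U\ot\cl V)\subseteq F(\cl U,\cl V)$ for all $k$, and
$\cl U\ot\cl V$ is reflexive if $\cl U$ has property $S_\sigma$.
\end{lemma}

We call $\cl S\subseteq\cl B(\cl H)$ a \emph{corner} of a subspace
$\cl C\subseteq\cl B(\cl K)$ if there are isometries
$V,W:\cl H\to\cl K$ with $W\cl SV^*\subseteq\cl C$ and
$W^*\cl CV\subseteq\cl S$.

\begin{lemma}\label{corner}
Let $\cl S$ and $\cl S'$ be corners of $\cl C$ and $\cl C'$, respectively.

(i) $\cl S\ot\cl S'$ is a corner of $\cl C\ot\cl C'$, and the weak
closure of $\cl S$ is a corner of the weak closure of $\cl C$.

(ii) If $\cl C$ is $k$-reflexive, or weakly closed, then so is $\cl S$.
\end{lemma}

\begin{proof}
Part (i) follows from the continuity of multiplication by a fixed
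operator. For (ii), let $T\in\Rf_k\cl S$. If $\omega\in\cl C_\perp$ is
a sum of $k$ vector functionals, then so is
$\omega(W\cdot V^*)\in\cl S_\perp$. Hence $WTV^*\in\Rf_k\cl C=\cl C$,
and $T=W^*(WTV^*)V\in\cl S$. The same argument, with $k$ unrestricted,
applies to weak closedness.
\end{proof}

\begin{lemma}\label{matrix}
Let $\cl C$ be the space of all $n\times n$ operator matrices
$(T_{pq})$ with $T_{pq}\in\cl S_{pq}$. If all the spaces $\cl S_{pq}$
are $k$-reflexive, or all are hyperreflexive, then so is $\cl C$.
\end{lemma}

\begin{proof}
A functional annihilating $\cl S_{pq}$, composed with the map
$T\mapsto T_{pq}$, annihilates $\cl C$. This operation sends vector
functionals to vector functionals of the same norm. Therefore
$T\in\Rf_k\cl C$ implies $T_{pq}\in\Rf_k\cl S_{pq}$, and
$\alpha(T_{pq},\cl S_{pq})\le\alpha(T,\cl C)$ for every $T$.
\end{proof}

The idea of placing a given subspace in a corner of a singly generated
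algebra is due to Wogen \cite{wogen}; see also Larson--Wogen
\cite{lw}. We prove the version that we need.

\begin{proposition}\label{single}
Let $\cl H$ be infinite dimensional and let
$\cl S\subseteq\cl B(\cl H)$ be a non-zero reflexive subspace. There
is a reflexive operator $X$ such that $\cl S$ is a corner of
$\cl W(X)$ and the polynomials in $X$ are weak-* dense in $\cl W(X)$.
\end{proposition}

\begin{proof}
Choose a sequence $(S_n)_{n\ge1}$ of contractions in $\cl S$ whose
span is weak-* dense in $\cl S$, with every term repeated infinitely
often. For $d\in\ell^2$ and $S\in\cl S$, define an operator on
$\cl H\oplus\cl H^{(\infty)}\oplus\cl H$ by
\[
Y(d,S)\big(x,(y_n)_n,z\big)=
\Big(\sum_n d_nS_ny_n+Sz,\ \big(d_n(y_n+z)\big)_n,\ 0\Big).
\]
Then $\nor{Y(d,S)}\le3\nor{d}_2+\nor{S}$ and
$Y(d,S)Y(d',S')=Y(dd',\sum_n d_nd_n'S_n)$. Thus
\[
\cl W=\{\lambda I+Y(d,S):\lambda\in\bb C,\ d\in\ell^2,\ S\in\cl S\}
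\]
is an algebra, and $\cl S$ is a corner of $\cl W$ in position $(1,3)$.

Let $(\delta_n)$ be the standard basis of $\ell^2$. The operators
$Z_n=Y(\delta_n,S_n)$ are uniformly bounded idempotents with
$Z_nZ_m=0$ for $n\ne m$. Put $X=\sum_n2^{-n}Z_n$. Then $(2X)^l\to Z_1$
in norm, and inductively every $Z_n$ is a norm limit of polynomials in
$X$. Averaging $Z_m$ over $N$ indices $m$ with $S_m=S_n$ gives
$Y(d,S_n)$ with $\nor{d}_2=N^{-1/2}$. Hence $Y(0,S_n)$ and
$Y(\delta_n,0)$ are also such limits, and the polynomials in $X$ are
weak-* dense in $\cl W$. It remains to show that $\cl W$ is reflexive.

Let $T\in\Rf\cl W$, and let $P$ be the projection onto the last two
summands. The compression of $\cl W$ to the range of $P$ is
$\cl W_0\ot I_{\cl H}$, where $\cl W_0$ consists of the operators
\[
(y,z)\mapsto\lambda(y,z)+\big((d_n(y_n+z))_n,0\big),
\qquad \lambda\in\bb C,\ d\in\ell^2,
\]
on $\ell^2\oplus\bb C$. Since $d$ is part of a column of the matrix of
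such an operator, $\cl W_0$ is described within
$\cl B(\ell^2\oplus\bb C)$ by linear equations between matrix entries.
So $\cl W_0$ is weak-* closed and $\cl W_0\ot I_{\cl H}$ is reflexive.
Subtracting an element of $\cl W$, we may assume that $PTP=0$.

Every vector $(x,0,0)$ spans a subspace invariant under $\cl W$, and
hence under $T$. So $T$ is a scalar $\lambda$ on the first summand,
and $PT=0$. The vector $(S_ny,y\delta_n,0)$ also spans an invariant
subspace; as $PT=0$, it lies in the kernel of $T$. Thus
\[
T(0,y\delta_n,0)=-\lambda(S_ny,0,0),\qquad y\in\cl H,\ n\ge1.
\]
Let $n\to\infty$ through indices for which $S_ny$ is a fixed non-zero
vector. The left hand side tends weakly to zero, so $\lambda=0$.
Therefore $T$ vanishes outside position $(1,3)$. Its $(1,3)$ entry
lies in $\Rf\cl S=\cl S$, and so $T\in\cl W$.
\end{proof}

\section{A subspace of $\ell^\infty$ and its Fubini product}

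By Lemma \ref{akt}, the factors of a non-reflexive tensor product must
fail property $S_\sigma$. In this section we construct a space $\cl D$
of diagonal operators which fails it and is defined by local
relations. The first Banach space without the approximation property
is due to Enflo \cite{enflo}. Our blocks of size $3\cdot2^n$ and the
telescoping sum below follow Davie \cite{davie} (see also
\cite[Section 2.d]{lt}), with his random choices replaced by tensor
powers of a rotation.

For $n\ge0$ let $E_n=(\bb C^2)^{\ot n}$, where $E_0=\bb C$. We write
$x\cdot y$ for the standard \emph{bilinear} product on $E_n$. If
$a=(a(n))_n$ lies in the algebraic direct sum $\bigoplus_nE_n$ and
$x=(x(n))_n\in\prod_nE_n$, we put $a\cdot x=\sum_na(n)\cdot x(n)$.

Let $\rho$ be the rotation of $\bb R^2$ through $\pi/12$. Put
$c=1/\cos(\pi/12)$, so that $1<c<4/3$, and fix $\gamma\in\bb C$ with
$\gamma^2=-c$. The entries of $\rho^p$ have modulus at most $c^{-1}$
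whenever $1\le|p|\le5$. Let $f_0,f_1$ be the standard basis of
$\bb R^2$, and let $v_0,v_1,v_2\in\bb R^2$ be unit vectors with sum
zero.

Set $G_n=\{0,1,2\}\times\{0,1\}^n$. For $i=(p,\epsilon)\in G_n$, define
\[
g_i=\rho^{3n+p}f_{\epsilon_1}\ot\cdots\ot\rho^{3n+p}f_{\epsilon_n}\in E_n,
\qquad h_i=g_i\ot v_p\in E_{n+1},
\]
with $g_i=1$ if $n=0$, and put
\[
a_i=\gamma g_i+h_i\in E_n\oplus E_{n+1}.
\]
For fixed $p$, the vectors $g_{(p,\epsilon)}$ form a real orthonormal
basis of $E_n$. Moreover, $\sum_pv_p=0$ and $\sum_pv_pv_p^t=\frac32I$.
It follows that, with sums over $i\in G_n$,
\[
\sum g_ig_i^t=3I,\qquad \sum h_ig_i^t=0,\qquad \sum h_ih_i^t=\tfrac32I.
\]
Hence, for $x,y\in\prod_nE_n$,
\begin{align}
\sum_{i\in G_n}(a_i\cdot x)(a_i\cdot y)
&=\tfrac32\,x(n+1)\cdot y(n+1)-3c\,x(n)\cdot y(n),\label{bil}\\
\sum_{i\in G_n}|a_i\cdot x|^2
&=\tfrac32\nor{x(n+1)}_2^2+3c\nor{x(n)}_2^2.\label{herm}
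\end{align}
By (\ref{herm}), the vectors $a_i$, $i\in G_n$, span $E_n\oplus E_{n+1}$.

We add some further vectors, whose only purpose is to secure
hyperreflexivity. For $n\ge1$, let $\Gamma_n^-$ and $\Gamma_n^+$ be
the absolutely convex hulls of $\{h_i:i\in G_{n-1}\}$ and
$\{\gamma g_i:i\in G_n\}$, respectively. Both are compact
neighbourhoods of zero in $E_n$. Choose a finite family
$(a_i)_{i\in J_n}$ in $\Gamma_n^-\cap\Gamma_n^+$ whose absolutely
convex hull contains $\frac12(\Gamma_n^-\cap\Gamma_n^+)$. Put
$J_0=\emptyset$, and form the disjoint unions
$\Lambda_n=G_n\cup J_n$ and $\Lambda=\bigcup_{n\ge0}\Lambda_n$. For
$n\ge1$ we then have
\begin{equation}\label{comp}
a_i(n)\in\Gamma_n^-\ \ (i\in\Lambda_{n-1}),\qquad
a_i(n)\in\Gamma_n^+\ \ (i\in\Lambda_n),
\end{equation}
and $a_i(n)=0$ for all other $i$. Finally, let
\[
\cl D=\ell^\infty(\Lambda)\cap
\Big\{(a_i\cdot x)_{i\in\Lambda}: x\in\prod_nE_n\Big\}.
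\]

For $r\in\ell^1(\Lambda)$ and $s\in\ell^\infty(\Lambda)$ we write
$r(s)=\sum_ir_is_i$. We call $r$ a \emph{local relation} if it is
supported in $\Lambda_n\cup\Lambda_{n+1}$ for some $n$ and
$\sum_ir_ia_i=0$.

\begin{lemma}\label{local}
The space $\cl D$ is weak-* closed. For every $s\in\ell^\infty(\Lambda)$,
\[
\dist(s,\cl D)\le 9\sup\{|r(s)| : r \text{ is a local relation},\ \nor{r}_1\le1\}.
\]
\end{lemma}

\begin{proof}
Local relations annihilate $\cl D$. Conversely, suppose that they all
annihilate $s\in\ell^\infty(\Lambda)$. For each $n$, the assignment
$a_i\mapsto s_i$, $i\in\Lambda_n\cup\Lambda_{n+1}$, then defines a
linear functional on $E_n\oplus E_{n+1}\oplus E_{n+2}$. The
functionals for $n$ and $n+1$ agree on $E_{n+1}\oplus E_{n+2}$, since
this space is spanned by the $a_i$ with $i\in\Lambda_{n+1}$. Together
they define a functional on $\bigoplus_nE_n$, and so $s\in\cl D$. In
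particular, $\cl D$ is weak-* closed.

By duality, it now suffices to write each
$r\in\cl D_\perp\subseteq\ell^1(\Lambda)$ as a sum of local relations
of total norm at most $9\nor{r}_1$. Testing $r$ on the elements of
$\cl D$ given by $x\in E_n$, we find that $\sum_ir_ia_i(n)=0$ for
every $n\ge0$. Put $u_0=0$ and
\[
u_n=\sum_{i\in\Lambda_{n-1}}r_ia_i(n)=-\sum_{i\in\Lambda_n}r_ia_i(n),
\qquad n\ge1.
\]
Then $\sum_{i\in\Lambda_n}r_ia_i=u_{n+1}-u_n$ for all $n\ge0$. Let
$\kappa_n=\sum_{i\in\Lambda_n}|r_i|$. By (\ref{comp}),
$u_n\in(\kappa_{n-1}+\kappa_n)(\Gamma_n^-\cap\Gamma_n^+)$ for $n\ge1$.
Hence $u_n=\sum_it^n_ia_i$ for some $t^n$ supported in $J_n$ with
$\nor{t^n}_1\le2(\kappa_{n-1}+\kappa_n)$. Set $t^0=0$ and
\[
r^n=r|_{\Lambda_n}+t^n-t^{n+1},\qquad n\ge0.
\]
Each $r^n$ is a local relation, $\sum_nr^n=r$, and
$\sum_n\nor{r^n}_1\le9\nor{r}_1$.
\end{proof}

Define a function $b$ on $\Lambda\times\Lambda$ by
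\[
b(i,j)=\sum_{n\ge0}c^n\,a_i(n)\cdot a_j(n).
\]

\begin{proposition}\label{gap}
We have $\nor{b}_\infty\le2$ and $b\in F(\cl D,\cl D)$, but
$b\notin\cl D\ot\cl D$.
\end{proposition}

\begin{proof}
For $i=(p,\epsilon)$ and $j=(q,\epsilon')$ in $G_n$,
\begin{equation}\label{same}
b(i,j)=c^{n+1}(g_i\cdot g_j)(v_p\cdot v_q-1).
\end{equation}
This vanishes if $p=q$. If $p\ne q$, then $|g_i\cdot g_j|\le c^{-n}$,
and so $|b(i,j)|\le\frac32c\le2$.

If $i=(p,\epsilon)\in G_{n-1}$ and $j=(q,\epsilon')\in G_n$, then the
exponents of $\rho$ in $g_j$ and $h_i$ differ by
$3+q-p\in\{1,\dots,5\}$. So $|h_i\cdot g_j|\le c^{-(n-1)}$, and
therefore
\begin{equation}\label{cross}
c^n|u\cdot u'|\le c^{3/2}\le2,\qquad u\in\Gamma_n^-,\ u'\in\Gamma_n^+.
\end{equation}
Now suppose that $i$ and $j$ do not lie in a common set $G_n$. Then at
most one term of the sum defining $b(i,j)$ is non-zero. By
(\ref{comp}) and the choice of $J_n$, one vector in that term lies in
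$\Gamma_n^-$ and the other in $\Gamma_n^+$. Thus (\ref{cross}) gives
$\nor{b}_\infty\le2$.

The column $b(\cdot,j)$ is the element of $\cl D$ given by
$x(n)=c^na_j(n)$. Since $b$ is symmetric and $\cl D$ is closed, all
slices of $b$ lie in $\cl D$.

As $|G_n|=3\cdot2^n$ and $c>1$, the formula
\[
m(w)=\frac23\sum_{n\ge0}(2c)^{-n-1}\sum_{i\in G_n}w(i,i)
-\frac1{9c}\sum_{i,j\in G_0}w(i,j)
\]
defines a weak-* continuous functional on
$\ell^\infty(\Lambda\times\Lambda)$. By (\ref{same}), $b(i,i)=0$ for
$i\in G_n$ and $\sum_{i,j\in G_0}b(i,j)=-9c$. Hence $m(b)=1$.

Let $s,t\in\cl D$ be given by $x$ and $y$. By (\ref{bil}),
\[
\frac23\sum_{n=0}^{N-1}(2c)^{-n-1}\sum_{i\in G_n}s_it_i
=(2c)^{-N}x(N)\cdot y(N)-x(0)y(0).
\]
By (\ref{herm}), $\nor{x(N)}_2^2\le2^N\nor{s}_\infty^2$, and similarly
for $y$. So the right hand side tends to $-x(0)y(0)$. On the other
hand, $\sum_{i\in G_0}s_i=3\gamma x(0)$, which gives
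\[
-\frac1{9c}\sum_{i,j\in G_0}s_it_j=x(0)y(0).
\]
Thus $m(s\ot t)=0$. So $m$ annihilates $\cl D\ot\cl D$, and
$b\notin\cl D\ot\cl D$.
\end{proof}

The functional $m$ charges every diagonal block
$\Lambda_n\times\Lambda_n$. The next lemma shows that this is
essentially unavoidable.

\begin{lemma}\label{holes}
Let $\mu\in\ell^1(\Lambda\times\Lambda)$ annihilate $\cl D\ot\cl D$.
If $\mu$ vanishes on $\Lambda_N\times\Lambda_N$ for infinitely many
$N$, then $\mu(b)=0$.
\end{lemma}

\begin{proof}
Put $b_N(i,j)=\sum_{n\le N}c^na_i(n)\cdot a_j(n)$. We have
$a_i(n)\cdot a_j(n)=\sum_f(a_i\cdot f)(a_j\cdot f)$, where $f$ runs
over the standard basis of $E_n$. Hence $b_N\in\cl D\ot\cl D$. On
$\Lambda_l\times\Lambda_{l'}$ we have $b_N=b$ if $\min(l,l')<N$, and
$b_N=0$ if $\max(l,l')>N$. Therefore, if $\mu$ vanishes on
$\Lambda_N\times\Lambda_N$, then
\[
|\mu(b)|=|\mu(b-b_N)|\le
2\sum_{l,l'\ge N}\ \sum_{(i,j)\in\Lambda_l\times\Lambda_{l'}}|\mu(i,j)|.
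\]
The right hand side tends to zero as $N\to\infty$.
\end{proof}

\section{A weakly closed non-reflexive tensor product}

The space $\cl D\ot\cl D$ is reflexive, because every weak-*
continuous functional on the diagonal is a vector functional. We now
enlarge $\cl D$ by off-diagonal matrix units. They are chosen so that
local relations still come from vector functionals annihilating the
larger space, while no functional separating $b$ from $\cl D\ot\cl D$
comes from one annihilating its tensor square.

Fix $k\ge1$. Let $\cl H=\ell^2(\Lambda)$, let $P_n$ be the projection
onto $\ell^2(\Lambda_n)$, and let $\Delta$ be the normal expectation
of $\cl B(\cl H)$ onto the diagonal. For $p=0,\dots,k$, let $Q_p$ be
the sum of the $P_n$ with $n\equiv p \pmod{k+1}$. We say that $l$ and
$n$ are \emph{linked} if
\[
|l-n|\ge2\qquad\text{and}\qquad l\not\equiv n\pmod{k+1}.
\]
Set
\[
\cl N=\{T\in\cl B(\cl H): P_lTP_n=0\text{ unless $l$ and $n$ are linked}\},
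\qquad \cl S=\cl D+\cl N.
\]
An operator $T$ lies in $\cl S$ exactly when $\Delta(T)\in\cl D$ and
$T-\Delta(T)\in\cl N$. So $\cl S$ is weak-* closed. Note that
\begin{equation}\label{pinch}
\sum_{p=0}^kQ_pSQ_p=\Delta(S),\qquad S\in\cl S.
\end{equation}

\begin{proposition}\label{hyper}
The space $\cl S$ is hyperreflexive, with constant at most $69$.
\end{proposition}

\begin{proof}
Let $T\in\cl B(\cl H)$ and $\alpha=\alpha(T,\cl S)$. Put
\[
T_0=\sum_pQ_pTQ_p-\Delta(T),\qquad T_+=\sum_nP_{n+1}TP_n,\qquad
T_-=\sum_nP_nTP_{n+1}.
\]
Then $T=\Delta(T)+T_0+T_++T_-+T'$ with $T'\in\cl N$. Since
$P_{n+1}\cl SP_n=P_n\cl SP_{n+1}=\{0\}$, we have $\nor{T_\pm}\le\alpha$.

If $P\le Q_p$ is a diagonal projection, then $P\cl S(Q_p-P)=\{0\}$ by
(\ref{pinch}), and so $\nor{PT(Q_p-P)}\le\alpha$. Choose $P$ at
random, including each basis vector in the range of $Q_p$
independently with probability $\frac12$. The mean of $PT(Q_p-P)$ is
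$\frac14Q_pT_0Q_p$. Hence $\nor{T_0}\le4\alpha$.

Let $r$ be a local relation of norm one, supported in
$\Lambda_n\cup\Lambda_{n+1}$. Write $r_i=\xi_i\overline{\eta_i}$,
where $\xi$ and $\eta$ are unit vectors supported in the same set.
Then $\omega_{\xi,\eta}$ annihilates both $\cl D$ and $\cl N$, so
\[
|r(\Delta(T))|=|\omega_{\xi,\eta}(T-T_0-T_+-T_-)|\le7\alpha.
\]
By Lemma \ref{local}, $\dist(\Delta(T),\cl D)\le63\alpha$. Thus
$\dist(T,\cl S)\le69\alpha$.
\end{proof}

Let $\Delta_2=\Delta\ot\Delta$ be the expectation onto
$\ell^\infty(\Lambda\times\Lambda)$. The following coefficient
argument is modelled on the proof of \cite[Theorem 3.3]{akt}.

\begin{lemma}\label{coeff}
If $T\in\Rf_e(\cl S\ot\cl S)$, then $T-\Delta_2(T)\in\cl S\ot\cl S$.
\end{lemma}

\begin{proof}
By Proposition \ref{hyper} and Lemma \ref{akt},
$T\in F(\cl S,\cl S)$. Expand $T$ as a formal series
$\sum_{i,j}e_{ij}\ot T_{ij}$. The coefficient $T_{ij}$ is a right
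slice of $T$, so it lies in $\cl S$. If $i\ne j$ and
$e_{ij}\notin\cl N$, then every left slice of $T$ has zero $(i,j)$
entry, and hence $T_{ij}=0$. Therefore
$e_{ij}\ot T_{ij}\in\cl S\ot\cl S$ whenever $i\ne j$.

Put $T'=(\Delta\ot\id)(T)$. For a finite set
$\Lambda'\subseteq\Lambda$, the compression of $T-T'$ to
$\ell^2(\Lambda')\ot\cl H$ is a finite sum of such terms. These
compressions converge to $T-T'$ in the weak-* topology, so
$T-T'\in\cl S\ot\cl S$. In particular, $T'\in F(\cl S,\cl S)$. The same
argument in the second variable gives
$T'-(\id\ot\Delta)(T')\in\cl S\ot\cl S$. Since
$(\id\ot\Delta)(T')=\Delta_2(T)$, the proof is complete.
\end{proof}

\begin{theorem}\label{space}
The space $\cl S\ot\cl S$ is $(k+1)^2$-reflexive, and hence weakly
closed. It is not $k$-reflexive.
\end{theorem}

\begin{proof}
Let $T\in\Rf_{(k+1)^2}(\cl S\ot\cl S)$. By Lemma \ref{coeff},
$T-\Delta_2(T)\in\cl S\ot\cl S$, so it suffices to show that
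$\Delta_2(T)\in\cl D\ot\cl D$. Let
$\mu\in\ell^1(\Lambda\times\Lambda)$ annihilate $\cl D\ot\cl D$. Write
$\mu=\xi\overline\eta$ with $\xi,\eta\in\ell^2(\Lambda\times\Lambda)$,
and put
\[
\omega=\sum_{p,q=0}^k\omega_{(Q_p\ot Q_q)\xi,\,(Q_p\ot Q_q)\eta}.
\]
This functional agrees with $\mu$ on diagonal operators. By
(\ref{pinch}),
\[
\omega(S\ot S')=\mu(\Delta(S)\ot\Delta(S'))=0,\qquad S,S'\in\cl S.
\]
Hence $0=\omega(T)=\omega(\Delta_2(T))=\mu(\Delta_2(T))$. This proves
the first assertion.

Since $\Delta_2$ maps $\cl S\ot\cl S$ into $\cl D\ot\cl D$,
Proposition \ref{gap} shows that $b\notin\cl S\ot\cl S$. We claim that
$b\in\Rf_k(\cl S\ot\cl S)$. Suppose that
$\omega=\sum_{l=1}^k\omega_{\xi_l,\eta_l}$ annihilates
$\cl S\ot\cl S$, and let $\mu\in\ell^1(\Lambda\times\Lambda)$ be its
restriction to the diagonal. Then $\mu$ annihilates $\cl D\ot\cl D$.

Given $N$, put $N_p=N+p(k+2)$ for $p=0,\dots,k$. These integers are
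pairwise linked. Assume that for every $p$ there are
$i_p,j_p\in\Lambda_{N_p}$ with $\mu(i_p,j_p)\ne0$. The
$(k+1)\times(k+1)$ matrix with entries
\[
\omega(e_{i_pi_q}\ot e_{j_pj_q})
=\sum_{l=1}^k\xi_l(i_q,j_q)\,\overline{\eta_l(i_p,j_p)}
\]
has rank at most $k$. Its off-diagonal entries vanish, because
$e_{i_pi_q}$ and $e_{j_pj_q}$ lie in $\cl N$ when $p\ne q$. Its
diagonal entries are the non-zero numbers $\mu(i_p,j_p)$. This is a
contradiction.

Thus $\mu$ vanishes on $\Lambda_{N_p}\times\Lambda_{N_p}$ for some
$p$. As $N$ is arbitrary, Lemma \ref{holes} gives
$\omega(b)=\mu(b)=0$.
\end{proof}

We can now answer the question stated in the Introduction.

\begin{theorem}\label{main}
Let $k\ge1$.

(i) There is a hyperreflexive unital algebra $\cl A$ such that
$\cl A\ot\cl A$ is weakly closed but not $k$-reflexive.

(ii) There is a reflexive operator $X$ such that neither the weakly
closed nor the weak-* closed unital algebra generated by $X\ot I$ and
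$I\ot X$ is $k$-reflexive.

In particular, the tensor product of two reflexive algebras need not
be reflexive, in whichever of the two topologies it is closed.
\end{theorem}

\begin{proof}
(i) We use the standard passage from subspaces to algebras (see
\cite{kl}), and put
\[
\cl A=\left\{\begin{bmatrix}\lambda I&S\\0&\lambda'I\end{bmatrix}:
\lambda,\lambda'\in\bb C,\ S\in\cl S\right\}.
\]
The space $\bb CI$ is well known to be hyperreflexive. (For
orthonormal $\xi,\eta$, testing on the pairs $(\xi,\eta)$,
$(\eta,\xi)$ and $(\xi+\eta,\xi-\eta)$ gives
$|\sca{T\xi,\xi}-\sca{T\eta,\eta}|\le4\alpha(T,\bb CI)$, so the
numerical range of $T$ has diameter at most $8\alpha(T,\bb CI)$.) By
Proposition \ref{hyper} and Lemma \ref{matrix}, $\cl A$ is
hyperreflexive.

The algebra $\cl A\ot\cl A$ consists of $4\times4$ matrices whose
entries range independently over spaces of the form $\{0\}$, $\bb CI$,
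$\cl S\ot I$, $I\ot\cl S$ and $\cl S\ot\cl S$. By Theorem \ref{space}
and Lemma \ref{matrix}, it is $(k+1)^2$-reflexive, hence weakly
closed. It has $\cl S\ot\cl S$ as a corner, so by Lemma \ref{corner}
it is not $k$-reflexive.

(ii) Apply Proposition \ref{single} to $\cl S$. The two algebras in
question are $\cl W(X)\ot\cl W(X)$ and its weak closure. Since
$\cl S\ot\cl S$ is weakly closed, it is a corner of both, by Lemma
\ref{corner} (i). The result follows from Theorem \ref{space} and
Lemma \ref{corner} (ii).
\end{proof}

\begin{remark}
The algebras in Theorem \ref{main} contain no masa. The theorem
therefore makes no assertion about tensor products of CSL algebras.
\end{remark}

\section{Tensor products with von Neumann algebras}

We turn to the case where one factor is selfadjoint. The rank count in
the proof of Theorem \ref{space} is now replaced by the trace on a
finite commutant. Below, $[\cl E]$ denotes the projection onto the
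closed linear span of a set $\cl E$ of vectors. We use the following
comparison theorem \cite[Theorem 7.2.12]{kr}: if $\cl M$ is a von
Neumann algebra and $[\cl M'\xi]\precsim[\cl M'\eta]$ in $\cl M$, then
$[\cl M\xi]\precsim[\cl M\eta]$ in $\cl M'$.

\begin{lemma}\label{cut}
Let $\cl M\subseteq\cl B(\cl H)$ be a von Neumann algebra with finite
commutant. Let $(\xi_n)_{n\ge1}$ and $(\eta_n)_{n\ge1}$ be square
summable sequences in $\cl H$ such that $\sca{A\xi_n,\eta_m}=0$
whenever $A\in\cl M$ and $n\ne m$. Then there are projections
$C_N\in\cl M$, increasing to $I$, such that
\[
\sca{AC_N\xi_n,\eta_n}=0,\qquad A\in\cl M,\ n>N.
\]
\end{lemma}

\begin{proof}
Let $p_0=0$ and $p_n=[\cl M\xi_1]\vee\dots\vee[\cl M\xi_n]$. The
projections $q_n=p_n-p_{n-1}$ lie in $\cl M'$ and are mutually
orthogonal. The range of $p_{n-1}$ is invariant under $\cl M$ and
orthogonal to $\eta_n$. Hence
\begin{equation}\label{reduce}
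\sca{A\xi_n,\eta_n}=\sca{Aq_n\xi_n,\eta_n},\qquad A\in\cl M.
\end{equation}
Put $\zeta_N=\sum_{n>N}q_n\xi_n$ and $C_N=I-[\cl M'\zeta_N]\in\cl M$.
For $n>N$ we have $q_n\xi_n=q_n\zeta_N$, so $C_Nq_n\xi_n=0$. The
required identity now follows from (\ref{reduce}). Since
$\zeta_{N+1}\in\cl M'\zeta_N$, the sequence $(C_N)$ is increasing.

Suppose that $C_N\xi=0$ for all $N$. Then
$[\cl M'\xi]\le[\cl M'\zeta_N]$, and the comparison theorem gives
\[
[\cl M\xi]\precsim[\cl M\zeta_N]\le\sum_{n>N}q_n.
\]
Let $\tau$ be a faithful normal tracial state on $\cl M'$. Then
$\tau([\cl M\xi])\le\sum_{n>N}\tau(q_n)$, which tends to zero. Thus
$\xi=0$, and $C_N$ increases to $I$.
\end{proof}

\begin{proposition}\label{finite}
Let $\cl M\subseteq\cl B(\cl H)$ be a von Neumann algebra with finite
commutant. If $\cl M$ fails property $S_\sigma$, then there is a
reflexive space $\cl V$ such that $\cl M\ot\cl V$ is not weakly closed.
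\end{proposition}

\begin{proof}
Choose a weak-* closed space $\cl V_0\subseteq\cl B(\cl K)$ and an
operator $T\in F(\cl M,\cl V_0)$ outside $\cl M\ot\cl V_0$. Replacing
$\cl V_0$ by $\cl V_0\oplus0$, we may assume that $(\cl V_0)_\perp$ is
infinite dimensional. By Markushevich's theorem
\cite[Section 1.f]{lt}, every separable Banach space has a fundamental
and total biorthogonal system. Together with the Hahn--Banach theorem,
this gives $\phi_n\in(\cl V_0)_\perp$ and $B_n\in\cl B(\cl K)$,
$n\ge1$, such that
\begin{enumerate}
\item[(a)] $\phi_m(B_n)=\delta_{m,n}$;
\item[(b)] the $\phi_n$ span a dense subspace of $(\cl V_0)_\perp$;
\item[(c)] the $B_n$ separate the points of $(\cl V_0)_\perp$.
\end{enumerate}
After rescaling, we may assume that $\sum_n\nor{B_n}<\infty$. On
$(\cl K\ot\ell^2)\oplus\ell^2$, let
\[
\cl V=\{(B\ot I)\oplus D : B\in\cl B(\cl K),\ D\in\cl B(\ell^2),\
\phi_n(B)=D_{nn}\text{ for all }n\}.
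\]
This is a subspace of the von Neumann algebra
$\cl R=(\cl B(\cl K)\ot I)\oplus\cl B(\ell^2)$. Each map
$(B\ot I)\oplus D\mapsto\phi_n(B)-D_{nn}$ is a vector functional on
$\cl R$, since it is one on each summand. Hence $\cl V$ is reflexive.

Recall that $T\in\cl M\ot\cl B(\cl K)$, and put
$\widetilde T=(T\ot I)\oplus0\in\cl M\ot\cl R$. Choose
$\omega_0\in(\cl M\ot\cl V_0)_\perp$ with $\omega_0(T)\ne0$. For
$Y\in\cl M\ot\cl B(\cl K)$ and $Z=(Z_{mn})\in\cl M\ot\cl B(\ell^2)$, set
\[
\widetilde\omega\big((Y\ot I)\oplus Z\big)
=\omega_0(Y)-\sum_n\omega_0(Z_{nn}\ot B_n).
\]
This series of functionals converges in norm, so $\widetilde\omega$ is
weak-* continuous on $\cl M\ot\cl R$. If $(B\ot I)\oplus D\in\cl V$,
then $B-\sum_nD_{nn}B_n\in\cl V_0$ by (a) and (b). Therefore
$\widetilde\omega$ annihilates $\cl M\ot\cl V$, and
$\widetilde T\notin\cl M\ot\cl V$.

We show that $\widetilde T$ lies in the weak closure of
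$\cl M\ot\cl V$. Let $\omega$ be a sum of finitely many, say $k$,
vector functionals, and suppose that it annihilates $\cl M\ot\cl V$.
There are square summable sequences $(\xi_n)$ and $(\eta_n)$ in
$\cl H^{(k)}$ with
\[
\omega\big(A\ot(0\oplus e_{mn})\big)=\langle A^{(k)}\xi_n,\eta_m\rangle,
\qquad A\in\cl M.
\]
The left hand side vanishes for $m\ne n$, since then
$0\oplus e_{mn}\in\cl V$. The commutant of the ampliation
$\cl M^{(k)}$ is $M_k(\cl M')$, which is finite. Write
$\psi_n(A)=\langle A^{(k)}\xi_n,\eta_n\rangle$. Lemma \ref{cut} provides
projections $C_N\in\cl M$, increasing to $I$, such that
$\psi_n(AC_N)=0$ for $A\in\cl M$ and $n>N$.

For $Y\in\cl M\ot\cl B(\cl K)$, put
$\sigma(Y)=\omega((Y\ot I)\oplus0)$. The space $\cl V$ contains
$(\cl V_0\ot I)\oplus0$ and the operators $(B_n\ot I)\oplus e_{nn}$.
Hence, for $A\in\cl M$, the functional $B\mapsto\sigma(AC_N\ot B)$
lies in $(\cl V_0)_\perp$ and takes the value $-\psi_n(AC_N)$ at
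$B_n$. By (a) and (c), it equals $-\sum_{n\le N}\psi_n(AC_N)\phi_n$.
By linearity and weak-* continuity,
\[
\sigma\big(Y(C_N\ot I)\big)=-\sum_{n\le N}\psi_n\big(L_{\phi_n}(Y)C_N\big),
\qquad Y\in\cl M\ot\cl B(\cl K).
\]
All right slices of $T$ lie in $\cl V_0$, so $L_{\phi_n}(T)=0$ for
every $n$. Thus $\sigma(T(C_N\ot I))=0$. Letting $N\to\infty$, we
obtain $\omega(\widetilde T)=\sigma(T)=0$.
\end{proof}

\begin{theorem}\label{vn}
Let $\cl M\subseteq\cl B(\cl H)$ be a von Neumann algebra, and let $z$
be the largest central projection for which $\cl M'z$ is finite. The
following are equivalent:
\begin{enumerate}
\item[(i)] $\cl M\ot\cl V$ is reflexive for every reflexive subspace $\cl V$;
\item[(ii)] $\cl M\ot\cl A$ is reflexive for every reflexive algebra $\cl A$;
\item[(iii)] $\cl M\ot\cl W(X)$ is weakly closed for every reflexive operator $X$;
\item[(iv)] $\cl Mz\subseteq\cl B(z\cl H)$ has property $S_\sigma$.
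\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear.

(iii)$\Rightarrow$(iv). Suppose that (iv) fails. Let $\cl V$ be the
space constructed for $\cl Mz$ in Proposition \ref{finite}. By
Proposition \ref{single}, it is a corner of $\cl W(X)$ for some
reflexive operator $X$. Then $\cl Mz\ot\cl V$ is a corner of
$\cl M\ot\cl W(X)$. By Lemma \ref{corner}, the latter algebra is not
weakly closed.

(iv)$\Rightarrow$(i). We have
$\cl M\ot\cl V=(\cl Mz\ot\cl V)\oplus(\cl M(I-z)\ot\cl V)$. The first
summand is reflexive by Lemma \ref{akt}. If $z\ne I$, then
$\cl M'(I-z)$ is properly infinite, so its identity is the sum of an
infinite sequence of mutually equivalent orthogonal projections. Hence
$\cl M(I-z)$ is unitarily equivalent to an infinite ampliation. The
same then holds for the second summand, which is therefore reflexive.
Now apply Lemma \ref{matrix}.
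\end{proof}

Haagerup--Kraus \cite{hk} proved that, for a discrete group $G$, the
algebra $\VN(G)$ has property $S_\sigma$ if and only if $G$ has the
approximation property. Lafforgue--de la Salle \cite{lds} proved that
$SL_3(\bb Z)$ does not have the approximation property. Since the
commutant of $\VN(G)$ on $\ell^2(G)$ is finite, Theorem \ref{vn} has
the following consequence.

\begin{corollary}
Let $G$ be a countable discrete group, and let $\VN(G)$ act on
$\ell^2(G)$. Then $\VN(G)\ot\cl A$ is reflexive for every reflexive
algebra $\cl A$ if and only if $G$ has the approximation property.
There is a reflexive operator $X$ for which
$\VN(SL_3(\bb Z))\ot\cl W(X)$ is not weakly closed.
\end{corollary}

\begin{remark}
Unlike Theorem \ref{main}, Theorem \ref{vn} concerns only the weak-*
closed tensor product. We do not know whether the weak closure of
$\cl M\ot\cl A$ can fail to be reflexive when $\cl M$ is a von Neumann
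algebra and $\cl A$ is reflexive.
\end{remark}

\end{document}
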